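\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}


\begin{document}

\title[Polygons with a fixed anisotropy]{Self-avoiding polygons with a fixed anisotropy, and a family of planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count self-avoiding polygons on the square lattice by perimeter, with a fixed weight $\lambda$ on each vertical edge. We prove that for every rational $\lambda$ other than $0$ and $\pm1$, the resulting series in one variable is not D-finite, and in fact satisfies no algebraic differential equation. We obtain the same conclusion for unweighted polygons on a family of doubly periodic planar lattices. The unweighted square lattice itself remains open.
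\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{self-avoiding polygon}, or just a \emph{polygon}, is a cycle in a lattice, considered up to translation. A polygon on the square lattice has an even number $2h$ of horizontal edges and an even number $2n$ of vertical edges. We give it the weight $x^hy^n$, and we write
\[
P(x,y)=\sum_{n\ge1}H_n(x)y^n
\]
for the sum of all these weights. For instance, the polygons with $n=1$ are the rectangles of height one, so $H_1(x)=x/(1-x)$. The books \cite{guttmann-book} and \cite{madras-slade} give the background of the subject.

A power series $f(x)$ is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients, or equivalently, if its coefficients are P-recursive. It is \emph{differentially algebraic} if $F(x,f,f',\ldots,f^{(r)})=0$ for some nonzero polynomial $F$, and \emph{differentially transcendental} otherwise. Algebraic series are D-finite, and D-finite series are differentially algebraic.

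It has long been expected that the perimeter generating function of the polygons on a two-dimensional lattice is not D-finite. Guttmann and Enting \cite{guttmann-enting} proposed to test such expectations by separating the two directions and watching the poles of the coefficients $H_n$. Rechnitzer \cite{rechnitzer} turned the test into a theorem. He showed that for $k\geq 3$, a pole at the primitive $k$th roots of unity first occurs in $H_{3k-2}$. By a lemma of Bousquet-M\'elou and Rechnitzer \cite{bmr}, it follows that $P(x,y)$ is not D-finite as a series in \emph{two} variables.

A result of this kind does not decide the nature of any given specialization. For example, the series $(y-4x)\sum_{n\ge1}y^n/(1-x^n)$ also acquires poles at more and more roots of unity, but it vanishes for $y=4x$. As far as we know, it has been open whether $P(x,cx)$ fails to be D-finite for any specified rational number $c$, and whether the numbers of polygons of each perimeter fail to be P-recursive on any doubly periodic planar lattice.

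In this paper, we answer both questions. Theorem \ref{anisotropy} states that $P(z^2,\lambda^2z^2)$, which counts polygons by perimeter with weight $\lambda$ per vertical edge, is differentially transcendental for every rational $\lambda\notin\{0,1,-1\}$. Theorem \ref{lattices} gives the same conclusion for unweighted polygons on a family of lattices. The simplest of them is the square lattice with each vertical edge replaced by a rhombus. We do not settle the best-known case, which is the square lattice with $\lambda=1$.

Our main tool is reduction modulo powers of a prime $p$. If $p$ divides $\lambda$, then only finitely many $H_n$ survive modulo $p^N$, so their poles are still visible after the two variables have been merged. Congruences have been used before to disprove P-recursiveness \cite{garrabrant-pak} and to study the Ising susceptibility \cite{guttmann-maillard}. Here we need to know that the poles do not cancel modulo $p$. We therefore locate them in Section \ref{sec:poles} and evaluate the first one exactly in Section \ref{sec:first}. Section \ref{sec:trans} treats odd primes, and Section \ref{sec:two} treats the prime 2.

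\section{The poles for a fixed number of vertical edges} \label{sec:poles}

The facts about $H_n$ in this section are due to Rechnitzer \cite{rechnitzer}. We prove them in the language of cones, because we will need them for each cone separately.

A \emph{row} of a polygon is a horizontal strip of unit cells that meets its interior. A \emph{block} is a maximal run of interior cells in a row, so a row with $j$ blocks has $2j$ vertical edges. Two blocks in consecutive rows are \emph{attached} if they share a segment of positive length. A finite set of cells is the interior of a polygon if and only if no two of its blocks meet in just a corner, and the graph of attachments is a tree. Indeed, the first condition says that the union of the cells is a surface with boundary, and the second then says that this surface is a disk.

The \emph{position} of a vertical edge is its horizontal coordinate. The \emph{type} of a polygon records the number of vertical edges in each row, from bottom to top, and which of the relations $<$, $=$, $>$ holds between the positions of any two vertical edges in equal or consecutive rows. For each $n$, there are finitely many types with $2n$ vertical edges, and for such a type $\tau$ we write $n(\tau)=n$.

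Let $\one$ be the all-ones vector. The relations of $\tau$ define a relatively open cone $C_\tau$ in $\mathbb{R}^{2n}/\mathbb{R}\one$, whose closure $\overline{C}_\tau$ contains no line. Attachments and corner contacts depend only on the type. So the polygons of type $\tau$ correspond bijectively to the points of $C_\tau$ in the lattice $\Lambda=\Z^{2n}/\Z\one$.

Consider a horizontal lattice line, and let $Y_1\le Y_2\le\cdots\le Y_{2r}$ be the positions of the vertical edges that end on it. The horizontal edges on this line fill the intervals $[Y_1,Y_2],[Y_3,Y_4],\ldots$. Adding their lengths over all lines, we see that $h$ is given on $C_\tau$ by a linear form. Its coefficients are integers, since each vertical edge ends on two lines. The intervals link all vertical edges into one cycle, so this form is positive on $\overline{C}_\tau\setminus\{0\}$. We set
\[
G_\tau(x)=\sum_{X\in C_\tau\cap\Lambda}x^{h(X)},\qquad\text{so that}\qquad H_n=\sum_{n(\tau)=n}G_\tau .
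\]

We will use the following standard result, for which see \cite[Section 4.5]{stanley}. A \emph{character} of a lattice is a homomorphism from it to $\mathbb{C}^*$.

\begin{proposition} \label{cones}
Let $C$ be a relatively open cone whose closure contains no line and is generated by nonzero lattice vectors $u_1,\ldots,u_r$. Then the sum of $\chi(X)$ over the lattice points $X$ of $C$ converges absolutely for the characters $\chi$ with $|\chi(u_i)|<1$ for all $i$. It is equal to a Laurent polynomial in $\chi$ with integer coefficients, divided by $\prod_i(1-\chi(u_i))$.
\end{proposition}

We denote this rational function of $\chi$ by $[C](\chi)$.

Let $U$ be a nonempty proper subset of the vertical edges of $\tau$, with indicator vector $\one_U$. We call $U$ a \emph{cut} if $\one_U\in\overline{C}_\tau$, the rows that meet $U$ are consecutive, and the rows that meet the complement of $U$ are consecutive. The \emph{weight} of the cut is the positive integer $h(\one_U)$. Call a row \emph{odd} if it contains an odd number of edges of $U$, and \emph{even} otherwise. Regard the strips outside the polygon as even. A line contributes 1 to $2h(\one_U)$ if the parities on its two sides differ, and 0 otherwise. Therefore, the weight of $U$ is the number of maximal runs of odd rows.

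\begin{example}
Take the polygon shaped like the letter C, whose three rows are the blocks $[0,2]$, $[0,1]$ and $[0,2]$. Let $U$ consist of the two edges in position 2. Then $\one_U\in\overline{C}_\tau$ and $h(\one_U)=2$, but $U$ is not a cut, since it skips the middle row. This reflects the fact that the two arms can be stretched independently.
\end{example}

\begin{proposition} \label{denominator}
The indicator vectors of the cuts of $\tau$ generate $\overline{C}_\tau$. Consequently, $G_\tau(x)$ is a polynomial with integer coefficients divided by $\prod_U(1-x^{h(\one_U)})$, where $U$ ranges over the cuts of $\tau$.
\end{proposition}

\begin{proof}
Modulo $\one$, each $X\in\overline{C}_\tau$ is a nonnegative combination of the indicators of its level sets $\{X>a\}$, and these indicators lie in $\overline{C}_\tau$. So every extreme ray is spanned by some $\one_U$. Suppose that $U$ misses a row, but has nonempty parts $U_1$ and $U_2$ below and above that row. No relation of $\tau$ compares an edge of $U_1$ with an edge of $U_2$. Hence $\one_{U_1}$ and $\one_{U_2}$ both lie in $\overline{C}_\tau$, and $\one_U$ is not extreme. The same argument applies to the complement $U^c$, since $\one_U=-\one_{U^c}$ modulo $\one$. The second statement now follows from Proposition \ref{cones} with $\chi=x^h$.
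\end{proof}

Let $k\geq 2$. Consider a polygon with $2k-1$ rows, containing $2,4,2,\ldots,4,2$ vertical edges, and divide the edges of each row into a left half and a right half. We call the polygon, and also its type, a \emph{$k$-ladder} if each edge in a left half lies strictly to the left of each edge in the right half of a neighboring row. Ladders form a subclass of the 2-4-2 polygons of \cite{rechnitzer}.

\begin{proposition} \label{bound}
If $\tau$ has a cut of weight $k\geq2$, then $n(\tau)\ge 3k-2$. Equality holds exactly for the $k$-ladders. A $k$-ladder has just one cut of weight $k$, which is the union of the right halves, and all of its other cuts have smaller weight.
\end{proposition}

\begin{proof}
A cut $U$ of weight $k$ has $k$ runs of odd rows, separated by $k-1$ runs of even rows. Every odd row meets both $U$ and $U^c$. By the definition of a cut, so does each of the separating even rows, which therefore has at least four vertical edges. Thus $2n(\tau)\ge 2k+4(k-1)$.

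Equality forces the rows to have $2,4,2,\ldots,4,2$ edges, with half of each row in $U$. The condition $\one_U\in\overline{C}_\tau$ then says that $U$ consists of the right halves and that $\tau$ is a ladder. Conversely, the right halves of a $k$-ladder form a cut of weight $k$, and the inequality rules out any cut of larger weight.
\end{proof}

\section{The first pole at a root of unity} \label{sec:first}

Let $k\ge2$, let $\zeta$ be a primitive $k$th root of unity, and let $L_k(x)$ be the sum of $G_\tau(x)$ over all $k$-ladders $\tau$. By the previous section, $L_k$ has at most a simple pole at $\zeta$, and it accounts for the whole singular part of $H_{3k-2}$ there. In this section, we evaluate that pole. Rechnitzer \cite{rechnitzer} follows it through a recurrence for 2-4-2 polygons. We will instead pull the two halves of a ladder apart.

The $k$ rows of a ladder that have one block are its \emph{bars} $[\ell_i,r_i]$. Between the $i$th and $(i+1)$st bars, there is a left block $[a_i,b_i]$ and a right block $[c_i,d_i]$. To these two blocks we assign the triples
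\[
(\beta,\alpha,\alpha')=(b_i-a_i,\ \ell_i-a_i,\ \ell_{i+1}-a_i)
\qquad\text{and}\qquad
(\beta,\alpha,\alpha')=(d_i-c_i,\ d_i-r_i,\ d_i-r_{i+1}),
\]
respectively. In either case $\beta\geq1$. The block is attached to the bar below it if $\alpha<\beta$, meets that bar in a corner if $\alpha=\beta$, and is disjoint from it if $\alpha>\beta$. The same holds for $\alpha'$ and the bar above.

Call a triple a \emph{joint} if $\alpha,\alpha'<\beta$, and a \emph{stub} if one of $\alpha,\alpha'$ is smaller than $\beta$ and the other is larger. The condition for being a polygon is then that between any two consecutive bars, there is one joint and one stub.

Let $\langle\alpha\rangle$ be the point of $[0,\beta]$ that is nearest to $\alpha$. The number $h$ is the total length of all blocks, bars included, minus the total length of their overlaps. A block overlaps the bar below it in length $\beta-\langle\alpha\rangle$. Moreover, $-\sum_i\ell_i=-k\ell_k+\sum_{i<k}i(\ell_{i+1}-\ell_i)$, and similarly for the $r_i$. Therefore,
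\begin{equation} \label{hformula}
h=k(r_k-\ell_k)+\sum_{i=1}^{k-1}\ \sum_{\text{left, right}}\bigl(i(\alpha'-\alpha)+\langle\alpha\rangle+\langle\alpha'\rangle-\beta\bigr).
\end{equation}

\begin{example}
Let $k=2$, let the bars be $[0,5]$ and $[2,5]$, and let the blocks between them be $[0,1]$ and $[4,5]$. The left triple is the stub $(1,0,2)$, and the right triple is the joint $(1,0,0)$. Formula \eqref{hformula} gives $h=6+2-1=7$, and the polygon does have 14 horizontal edges.
\end{example}

\begin{theorem} \label{residue}
The value of $(1-x^k)L_k(x)$ at $x=\zeta$ is $2^{k-1}\rho_k$, where
\[
\rho_k=\frac{1}{k^4(1-\zeta)^{2k-2}}\prod_{i=1}^{k-1}\bigl(1-\zeta(1+\zeta^i+\zeta^{-i})\bigr).
\]
\end{theorem}

\begin{proof}
Let $u$ be the indicator vector of the right halves. The $2k-2$ triples determine each half up to translation, so they identify $\Lambda/\Z u$ with $(\Z^3)^{2k-2}$. A ladder type $\tau$ is specified by the order of $\alpha$ and of $\alpha'$ relative to $0$ and $\beta$ in each triple. Its remaining relations say that left edges precede right edges, and these can always be met by adding a large multiple of $u$. So the image $C'_\tau$ of $C_\tau$ in the quotient is a product of $2k-2$ cones in $\mathbb{R}^3$, whose closures contain no line. Over each lattice point of $C'_\tau$, the lattice points of $C_\tau$ form a half-line $X,X+u,X+2u,\ldots$.

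We claim that, as rational functions on the characters of $\Lambda/\Z u$,
\begin{equation} \label{project}
\Bigl((1-\chi(u))\,[C_\tau](\chi)\Bigr)\Big|_{\chi(u)=1}=[C'_\tau](\chi).
\end{equation}
It is enough to check this on the nonempty open set of those $\chi$ that have modulus less than 1 on all cuts other than $u$. For such a $\chi$, let $\chi_\epsilon=(1-\epsilon)^h\chi$. Then $(1-\chi_\epsilon(u))[C_\tau](\chi_\epsilon)$ is the sum of $\chi_\epsilon$ over the initial points of the half-lines. By dominated convergence, it tends to $[C'_\tau](\chi)$ as $\epsilon$ decreases to 0. This proves the claim.

Now take $\chi=\zeta^h$. The cuts other than $u$ have weights between 1 and $k-1$, and their images generate the closure of $C'_\tau$. Hence both sides of \eqref{project}, and each of the $2k-2$ factors of the right side, are regular at this character. By \eqref{hformula}, its restriction to either factor of index $i$ is
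\begin{equation} \label{local}
s^{\alpha'-\alpha}x^{\langle\alpha\rangle+\langle\alpha'\rangle-\beta}
\end{equation}
with $s=\zeta^i$ and $x=\zeta$. Let $J(s,x)$ be the sum of the rational functions of all cones of joints, evaluated at \eqref{local}, and let $S(s,x)$ be the corresponding sum for stubs. The joint can be on either side, so summing over $\tau$ shows that the value we want is
\begin{equation} \label{product}
\prod_{i=1}^{k-1}2\,J(\zeta^i,\zeta)\,S(\zeta^i,\zeta).
\end{equation}

To find $J$ and $S$, we sum the more general weight $s^{-\alpha}\sigma^{-\alpha'}t^\beta x^{\langle\alpha\rangle+\langle\alpha'\rangle}$ in a region where it converges, and then put $\sigma=1/s$ and $t=1/x$ in the resulting rational function. For $|s|<1$, we have
\[
E_\beta(s):=\sum_{\alpha<\beta}s^{-\alpha}x^{\langle\alpha\rangle}
=\frac1{1-s}+\sum_{\alpha=1}^{\beta-1}\Bigl(\frac xs\Bigr)^{\alpha}
=\frac{s(1-x)}{(1-s)(s-x)}-\frac{s}{s-x}\Bigl(\frac xs\Bigr)^\beta,
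\]
and for small $t$,
\[
M(t):=\sum_{\beta\ge1}E_\beta(s)t^\beta=\frac{st(1-tx)}{(1-t)(1-s)(s-tx)}.
\]
In particular, $M(1/x)=0$ and $M(s)=s(1-sx)/((1-s)^2(1-x))$.

For $|\sigma|<1$, the sum over all joints is
\[
\sum_{\beta\geq1}E_\beta(s)E_\beta(\sigma)t^\beta=\frac{\sigma(1-x)}{(1-\sigma)(\sigma-x)}M(t)-\frac{\sigma}{\sigma-x}M(tx/\sigma).
\]
Therefore,
\[
J(s,x)=-\frac{M(s)}{1-sx}=-\frac{s}{(1-s)^2(1-x)}.
\]
For $|\sigma|>1$, we have $\sum_{\alpha'>\beta}\sigma^{-\alpha'}x^\beta=(x/\sigma)^\beta/(\sigma-1)$. So the stubs with $\alpha<\beta<\alpha'$ sum to $M(tx/\sigma)/(\sigma-1)$, which specializes to $sM(s)/(1-s)$. The other stubs give the same expression with $1/s$ in place of $s$. Therefore,
\[
S(s,x)=\frac{s^2(1-sx)-(s-x)}{(1-s)^3(1-x)}=\frac{x(1+s+s^2)-s}{(1-s)^2(1-x)}.
\]
It follows that
\[
J(s,x)S(s,x)=\frac{s^2\bigl(1-x(1+s+s^{-1})\bigr)}{(1-s)^4(1-x)^2}.
\]
We substitute this into \eqref{product}, and use $\prod_{i=1}^{k-1}\zeta^{2i}=1$ and $\prod_{i=1}^{k-1}(1-\zeta^i)=k$.
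\end{proof}

\begin{example}
We get $\rho_2=0$, so $H_4$ has no pole at $-1$. This agrees with the exceptional case $k=2$ in \cite{rechnitzer}. For $k=3$, both factors of the product are equal to 1, so $(1-x^3)H_7(x)$ takes the value $4/(81(1-\zeta)^4)$ at $\zeta$.
\end{example}

For $k\ge3$, the number $\rho_k$ is nonzero because $1+\zeta^i+\zeta^{-i}$ is real and $\zeta$ is not. This reasoning survives reduction modulo $p$ if complex conjugation is a power of the Frobenius map.

\begin{lemma} \label{unit}
Let $p$ be a prime, let $k=p^m+1$ with $m\ge1$, and let $\mathfrak p$ be a prime ideal of $\Z[\zeta]$ that contains $p$. Then $\rho_k$ is a unit at $\mathfrak p$.
\end{lemma}

\begin{proof}
Since $p$ does not divide $k$, the image $\theta$ of $\zeta$ modulo $\mathfrak p$ has order $k$, and both $k$ and $1-\zeta$ are units at $\mathfrak p$. Suppose that $1+\theta^i+\theta^{-i}=\theta^{-1}$. Raising to the power $p^m$ sends $\theta$ to $\theta^{-1}$, so it fixes the left side. Hence $\theta=\theta^{-1}$, which is impossible since $k\ge3$.
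\end{proof}

\section{Differential transcendence} \label{sec:trans}

\subsection{A criterion modulo prime powers}
Fix a prime $p$, and let $\Zp$ be the ring of rational numbers whose denominators are prime to $p$. A bar will denote reduction modulo $p$. We use the divided derivatives $\partial_i=\frac{1}{i!}\frac{d^i}{dx^i}$, which act on $\Zp[[x]]$ and on $\mathbb{F}_p[[x]]$.

For $k$ prime to $p$, let $\A_k$ be the ring of all series $a(x)/b(x)$, where $a,b\in\Zp[x]$, $b(0)=1$, and $\bar b$ does not vanish at any element of order $k$ in $\overline{\mathbb{F}}_p^{\,*}$. This ring is closed under each $\partial_i$. If all coefficients of the series $a/b$ are divisible by $p^N$, then so are those of $a$. Hence
\begin{equation} \label{saturated}
\A_k\cap p^N\Zp[[x]]=p^N\A_k.
\end{equation}

The proof of the next lemma linearizes a differential equation around its solution. This is a classical way of getting arithmetic information on differentially algebraic series; see \cite{hurwitz} and \cite{sibuya-sperber}.

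\begin{lemma} \label{criterion}
Let $f\in\Zp[[x]]$. Suppose that for infinitely many $k$ prime to $p$, we can write
\[
f=f_k+p^{N_k}g_k,\qquad f_k\in\A_k,\quad g_k\in\Zp[[x]],
\]
where $N_k\to\infty$, and $\bar g_k$ is a rational function with a simple pole at some element $\theta_k$ of order $k$. Then $f$ is differentially transcendental.
\end{lemma}

\begin{proof}
For a polynomial $F(x,y_0,\ldots,y_r)$, write $F[f]=F(x,\partial_0f,\ldots,\partial_rf)$. Suppose that $F[f]=0$ for some $F\neq0$. This is a system of linear equations over $\mathbb{Q}$ in the coefficients of $F$, so we can take these coefficients to be integers. Choose such an $F$ of the least possible total degree in the $y_i$, and let $F_i=\partial F/\partial y_i$. By minimality, the series $F_i[f]$ are not all zero. So $F_i[f]=p^ec_i$ for some $e\geq 0$ and some $c_i\in\Zp[[x]]$ whose reductions are not all zero. Let $d$ be the largest index with $\bar c_d\ne0$.

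Take $k$ so that $N=N_k>e$. Then $F_i[f_k]\equiv p^ec_i\pmod{p^N}$, so by \eqref{saturated}, each $\bar c_i$ is a rational function. These functions do not depend on $k$, while the $\theta_k$ are all distinct. By increasing $k$, we can therefore assume that $\theta_k$ is not a pole of any $\bar c_i$, and is not a zero of $\bar c_d$.

Taylor's formula gives
\[
F[f_k]=F[f-p^Ng_k]\equiv-p^{N+e}\sum_{i=0}^rc_i\,\partial_ig_k\pmod{p^{2N}}.
\]
The left side lies in $\A_k$, and $2N>N+e$. So by \eqref{saturated}, the function $\sum_{i\le d}\bar c_i\,\partial_i\bar g_k$ is the reduction of an element of $\A_k$, and it has no pole at $\theta_k$. On the other hand,
\[
\partial_i\frac{1}{x-\theta_k}=\frac{(-1)^i}{(x-\theta_k)^{i+1}}
\]
in every characteristic. So the term with $i=d$ has a pole of order $d+1$ at $\theta_k$, and the other terms have poles of lower order, or none. This is a contradiction.
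\end{proof}

\subsection{The case of an odd prime}
We have now collected everything that is needed when $p$ is odd.

\begin{theorem} \label{odd}
Let $p$ be an odd prime, and let $W\in p\Zp[x]$ be a nonzero polynomial with $W(0)=0$. Then $P(x,W(x))$ is differentially transcendental.
\end{theorem}

\begin{proof}
Write $W=p^\nu W_0$, where $\nu\geq1$ and $\overline{W}_0\neq0$. We apply Lemma \ref{criterion} to
\begin{equation} \label{typesum}
f=P(x,W(x))=\sum_\tau W^{n(\tau)}G_\tau .
\end{equation}
Let $k=p^m+1$, where $m$ is so large that $\overline{W}_0$ has no root of order $k$. Set $n_0=3k-2$ and $N_k=\nu n_0$.

Call a type \emph{singular} if it has a cut whose weight is a multiple of $k$. If $\tau$ is not singular, then $G_\tau\in\A_k$ by Proposition \ref{denominator}. By Proposition \ref{bound}, the only singular types with $n(\tau)\le n_0$ are the $k$-ladders. Let $f_k\in\A_k$ be the sum of the terms of \eqref{typesum} over the nonsingular types with $n(\tau)\le n_0$. Each term with $n(\tau)>n_0$ is divisible by $p^{N_k+1}$, so
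\[
f=f_k+p^{N_k}g_k,\qquad\text{where}\quad \bar g_k=\overline{W}_0^{\,n_0}\,\overline{L}_k .
\]
Propositions \ref{denominator} and \ref{bound} show that $(1-x^k)L_k\in\A_k$. By Theorem \ref{residue} and Lemma \ref{unit}, its value $2^{k-1}\rho_k$ at $\zeta$ is a unit at $\mathfrak p$. So its reduction does not vanish at the image $\theta_k$ of $\zeta$. As $\theta_k$ is a simple root of $1-x^k$, it is a simple pole of $\bar g_k$, and Lemma \ref{criterion} applies.
\end{proof}

\section{The case of $p=2$} \label{sec:two}

For $p=2$, the factor $2^{k-1}$ in Theorem \ref{residue} delays the appearance of the pole, and polygons with more vertical edges might cancel it. To rule this out, we show that their contributions are also divisible by high powers of 2. We use reflections of the kind that are familiar from pivot algorithms \cite{mos}.

Call a row \emph{thin} if it has only one block. A \emph{segment} of a type consists of two thin rows that have no thin row between them, the rows that lie between them, and all order relations among these rows. To \emph{flip} a segment is to replace its relations by their left-right mirror image. The segment is \emph{symmetric} if this changes nothing.

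A flip turns a type into a type, and it preserves both $n(\tau)$ and $G_\tau$. Indeed, reflecting the part of a polygon above a thin row $[\ell,r]$ by $X\mapsto\ell+r-X$ is an involution on polygons that preserves $h$ and $n$. Doing this at both thin rows of a segment flips that segment and leaves all other relations unchanged. Flips of different segments act on disjoint sets of relations. So if $\tau$ has $a(\tau)$ asymmetric segments, then its \emph{orbit} under all flips has exactly $2^{a(\tau)}$ elements.

\begin{proposition} \label{symmetric}
If a symmetric segment has more than two rows, then one of its rows has at least three blocks.
\end{proposition}

\begin{proof}
If not, then each inner row of the segment has exactly two blocks. Let $[a,b],[c,d]$ and $[a',b'],[c',d']$ be the blocks of two neighboring inner rows, listed from left to right. If $[a,b]$ were attached to $[c',d']$, then $c'<b$, and symmetry would give $c<b'$. This is impossible, since $b<c$ and $b'<c'$. So no left block is attached to a right block.

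The path that joins the two thin rows in the tree of attachments stays within the segment. Hence it consists of all left blocks or of all right blocks. By symmetry, both paths are present, and together they form a cycle in a tree.
\end{proof}

\begin{lemma} \label{flips}
If $\tau$ has a cut of weight $K$, then $a(\tau)\ge4K-3-n(\tau)$.
\end{lemma}

\begin{proof}
Note that $n(\tau)$ is the total number of blocks. The cut has $K$ runs of odd rows, and we saw in the proof of Proposition \ref{bound} that the $K-1$ runs of even rows between them contain no thin row. Let $j$ be the number of odd runs that contain a thin row. Choose one row from each of these $2K-1$ runs, taking a thin row whenever possible. Counting one block for each chosen thin row and two for each other chosen row, we find $4K-2-j$ blocks. If $j=0$, then the claimed bound is negative and there is nothing to prove.

Let $j\ge1$. For any two successive odd runs that contain thin rows, there is a segment from the last thin row of the lower run to the first thin row of the upper run. This gives $j-1$ segments, each with more than two rows. Say that $j'$ of them are symmetric. By Proposition \ref{symmetric}, each of these has an inner row with at least three blocks, of which we have counted at most two. Thus $n(\tau)\ge4K-2-j+j'$, and so
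\[
a(\tau)\ge j-1-j'\ge4K-3-n(\tau).\qedhere
\]
\end{proof}

This allows us to extend Theorem \ref{odd} to the remaining prime.

\begin{theorem} \label{two}
Let $W\in4\Z_{(2)}[x]$ be a nonzero polynomial with $W(0)=0$. Then $P(x,W(x))$ is differentially transcendental.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{odd}, with $p=2$ and $\nu\ge2$, except that we now set $N_k=\nu n_0+k-1$. Group the terms of \eqref{typesum} into orbits, and call an orbit singular if it contains a singular type. The orbit of $\tau$ contributes $2^{a(\tau)}W^{n(\tau)}G_\tau$.

Let $f_k\in\A_k$ be the total contribution of the nonsingular orbits with $n(\tau)\le N_k$. The other nonsingular orbits contribute multiples of $2^{N_k+1}$. A singular type has a cut of weight at least $k$. So by Lemma \ref{flips}, the contribution of a singular orbit with $n(\tau)=n$ is divisible by 2 to the power
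\[
\nu n+4k-3-n=N_k+(\nu-1)(n-n_0).
\]
This exponent exceeds $N_k$ unless $n=n_0$.

Flipping a segment of a ladder exchanges the sides of its joint and its stub, and yields another ladder. So the singular orbits with $n=n_0$ consist exactly of the $k$-ladders, and each has $2^{k-1}$ elements. Hence $L_k=2^{k-1}B_k$, where $(1-x^k)B_k\in\A_k$, and
\[
f=f_k+2^{N_k}g_k,\qquad\text{where}\quad\bar g_k=\overline{W}_0^{\,n_0}\,\overline{B}_k .
\]
By Theorem \ref{residue}, the value of $(1-x^k)B_k$ at $\zeta$ is $\rho_k$, which is a unit at $\mathfrak p$ by Lemma \ref{unit}. So $\bar g_k$ has a simple pole at $\theta_k$, and Lemma \ref{criterion} applies.
\end{proof}

\section{Perimeter generating functions} \label{sec:perimeter}

It remains to translate our results into statements about perimeter. A series is differentially algebraic exactly when it and its derivatives generate a field of finite transcendence degree. So by the chain rule, differential transcendence is not affected by rescaling the variable, by substituting $x=z^2$, or by adding a polynomial.

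\begin{theorem} \label{anisotropy}
Let $\lambda$ be a rational number other than $0$, $1$ and $-1$, or a transcendental number. Then the perimeter generating function $P(z^2,\lambda^2z^2)$ of square lattice polygons with weight $\lambda$ per vertical edge is differentially transcendental. In particular, it is neither algebraic nor D-finite.
\end{theorem}

\begin{proof}
First let $\lambda$ be rational. Since $P(x,y)=P(y,x)$, replacing $\lambda$ by $1/\lambda$ only rescales $z$. So we can assume that some prime $p$ divides the numerator of $\lambda$ in lowest terms. Then $W=\lambda^2x$ lies in $p^2\Zp[x]$, and Theorem \ref{odd} or Theorem \ref{two} applies.

Now let $\lambda$ be transcendental. The coefficients of our series lie in $\Z[\lambda]$. If it satisfied an algebraic differential equation, then by linear algebra it would satisfy one with coefficients in $\Z[\lambda]$, and this equation would hold identically in $\lambda$. Replacing $\lambda$ by an integer greater than 1 for which the equation stays nontrivial, we would contradict the first case.
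\end{proof}

Let $\Gamma$ be a finite connected graph with two distinct marked vertices, its \emph{terminals}. Let $w_\Gamma(z)$ count the self-avoiding paths from one terminal to the other by length. Let $\mathbb{L}(\Gamma)$ be the lattice obtained from the square lattice by replacing every vertical edge with a copy of $\Gamma$, attached at its terminals, in a translation-invariant way. This lattice is doubly periodic, and it is planar if $\Gamma$ can be drawn in the plane with both terminals on the outer face.

\begin{theorem} \label{lattices}
Suppose that $\Gamma$ is bipartite, and that the coefficients of $w_\Gamma$ have a common prime factor. Let $q_m$ be the number of polygons of perimeter $m$ on $\mathbb{L}(\Gamma)$, up to translation by $\Z^2$. Then $\sum_mq_mz^m$ is differentially transcendental. In particular, the sequence $q_m$ is not P-recursive.
\end{theorem}

\begin{proof}
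Up to translation, only finitely many polygons lie within a single copy of $\Gamma$. Any other polygon uses, in each copy, either no edges or the edges of one path between the terminals. So it is obtained from a unique square lattice polygon by choosing such a path for each vertical edge. Hence $\sum_mq_mz^m$ differs from $P(z^2,w_\Gamma(z)^2)$ by a polynomial.

As $\Gamma$ is bipartite, all paths between the terminals have lengths of the same parity. So $w_\Gamma(z)^2=W(z^2)$ for a nonzero polynomial $W$ with $W(0)=0$. The coefficients of $W$ are divisible by the square of a prime, and Theorem \ref{odd} or Theorem \ref{two} applies.
\end{proof}

\begin{example}
Let $\Gamma$ be a 4-cycle whose terminals are opposite vertices, so that $w_\Gamma(z)=2z^2$. Then $\mathbb{L}(\Gamma)$ is the planar lattice in which each vertical edge has become a rhombus. Its polygon generating function
\[
z^4+P(z^2,4z^4)=z^4+4z^6+4z^8+20z^{10}+84z^{12}+\cdots
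\]
satisfies no algebraic differential equation.
\end{example}

All of our arguments depend on a prime that divides the weight of one direction and not that of the other. It is this prime that reduces \eqref{typesum} to a finite sum modulo $p^N$. For $\lambda=\pm1$ there is no such prime, and we have not been able to decide whether $P(z^2,z^2)$ is D-finite.

\begin{thebibliography}{99}

\bibitem{bmr} M. Bousquet-M\'elou and A. Rechnitzer, Lattice animals and heaps of dimers, \emph{Discrete Math.} \textbf{258} (2002), 235--274.

\bibitem{garrabrant-pak} S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive, preprint, arXiv:1505.06508.

\bibitem{guttmann-book} A. J. Guttmann (ed.), \emph{Polygons, Polyominoes and Polycubes}, Lecture Notes in Physics 775, Springer, 2009.

\bibitem{guttmann-enting} A. J. Guttmann and I. G. Enting, Solvability of some statistical mechanical systems, \emph{Phys. Rev. Lett.} \textbf{76} (1996), 344--347.

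\bibitem{guttmann-maillard} A. J. Guttmann and J.-M. Maillard, Automata and the susceptibility of the square lattice Ising model modulo powers of primes, \emph{J. Phys. A} \textbf{48} (2015), 474001.

\bibitem{hurwitz} A. Hurwitz, Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) \textbf{6} (1889), 327--332.

\bibitem{mos} N. Madras, A. Orlitsky and L. A. Shepp, Monte Carlo generation of self-avoiding walks with fixed endpoints and fixed length, \emph{J. Statist. Phys.} \textbf{58} (1990), 159--183.

\bibitem{madras-slade} N. Madras and G. Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\bibitem{rechnitzer} A. Rechnitzer, Haruspicy 2: The anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 520--546.

\bibitem{sibuya-sperber} Y. Sibuya and S. Sperber, Arithmetic properties of power series solutions of algebraic differential equations, \emph{Ann. of Math.} (2) \textbf{113} (1981), 111--157.

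\bibitem{stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
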